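\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\av}[1]{\left[#1\right]_{av}}
\newcommand{\F}{\mathcal F}

\begin{document}

\begin{center}
{\Large\bf A finite temperature Griffiths transition in the two-dimensional Coulomb glass at every disorder}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We prove that the half-filled two-dimensional Coulomb glass with random site energies and unscreened $1/r$ interaction has a finite temperature transition at every disorder strength $W>0$. For $T\ge1$, in Coulomb units, the system is a fluid: the susceptibility matrix is bounded, there is neither charge order nor replica symmetry breaking, and relaxation is exponential. At every temperature at which the pure model is charge ordered, the largest susceptibility diverges on average with the system size, and relaxation is slower than exponential. The transition is of Griffiths type, and no disorder pushes it below the ordering temperature of the pure model. We also show that, at all temperatures, the Edwards--Anderson parameter exceeds the local checkerboard order by at most $5W^2/(24T)$. This is a quantitative form of the absence of a spin glass phase at low disorder.
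\end{abstract}

\section{Introduction}

The Coulomb glass (CG) describes localized electrons that repel each other through the unscreened Coulomb potential \cite{ES,DLR}. In the random energy model the sites form a lattice and carry independent energies of width $W$. Its finite temperature behaviour in two dimensions has mostly been studied by simulation. Glassy relaxation was reported early for a variant with random site positions \cite{XL}, while mean field theory predicts an equilibrium glass at high disorder \cite{MP}.

At low disorder, Bhandari and Malik \cite{BM} simulated lattices of side $L\le32$ with $W\le0.15$. They reported a transition from a fluid to a charge-ordered phase (COP) near $T=0.1$, at a temperature that decreases with $W$, and found no spin glass in between. Such sizes cannot decide what remains as $L\to\infty$. The site energies act as a random field on the charge order, and in short-range planar models any random field destroys long-range order \cite{IM,AW}. It is therefore natural to look for a criterion for the transition that does not rely on long-range order.

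Here we use two such criteria, the largest eigenvalue of the susceptibility matrix and the decay of the autocorrelation function. We prove that both change character at a positive temperature in the thermodynamic limit, for every $W>0$ (Theorems \ref{fluid} and \ref{griffiths}). We also turn the comparison of glass order with charge order in Ref.~\cite{BM} into an inequality valid at all temperatures (Theorem \ref{noglass}). We do not claim that the COP has long-range order at $W>0$.

Sec.~\ref{LR} reviews related work and Sec.~\ref{MM} defines the model. The results and their proofs are in Sec.~\ref{RES}, and Sec.~\ref{CON} concludes.

\section{Literature review}\label{LR}

The random field Ising model has no spin glass phase \cite{KRZ,Ch}. The proofs use ferromagnetic correlation inequalities, which the CG does not satisfy. In disordered magnets, rare ordered regions produce a Griffiths phase \cite{Gr}. It is marked by an unbounded spectrum of the susceptibility matrix \cite{BrM} and by non-exponential relaxation, which has been proved for short-range models \cite{DRS,CMM}. We borrow the rare region idea. The new difficulty is that $1/r$ is not summable, so a rare region cannot be cut off from its surroundings.

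For the pure lattice Coulomb gas, simulations give $T_c\approx0.103$ in two dimensions \cite{MR}. Low temperature order in pure Coulomb lattice systems was proved by reflection positivity \cite{FILS}. With disorder the evidence is numerical, both in three dimensions \cite{GP,Bar} and for two-dimensional positional disorder \cite{CM}. Fluid phases were recently constructed for two-dimensional Coulomb gases with logarithmic interaction \cite{BL,DL}. We know of no earlier proof of a fluid phase for the CG, where even $\sum_jJ_{ij}^2$ diverges.

Our high temperature argument rests on a known principle: a repulsive gas relaxes rapidly if $1-e^{-\beta J}$ is positive definite. It is due to Kondratiev, Kuna and Ohlerich \cite{KKO}, following Ref.~\cite{BCDP}. At fixed particle number it is a case of the theorem on log-concave polynomials in Ref.~\cite{ALOV}. Our contribution there is to verify the hypothesis for the lattice Coulomb interaction.

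\section{Model and method}\label{MM}

Take an $L\times L$ periodic square lattice, with $L$ a multiple of $4$ and $N=L^2$. The pseudospins $S_i=n_i-\frac12$ obey $\sum_iS_i=0$, and
\begin{equation}
H=\sum_i\phi_iS_i+\frac12\sum_{i,j}J_{ij}S_iS_j .
\end{equation}
The $\phi_i$ are independent and uniform on $[-W/2,W/2]$. Energies and $T=1/\beta$ are in units of the nearest neighbour repulsion. We sum over periodic images instead of truncating the interaction at $L/2$. Thus $J_{ij}=J(i-j)$, $J(0)=0$, and
\begin{equation}\label{ewald}
J(x)=\lim_{\lambda\downarrow0}\Big(\sum_{n\in\mathbb Z^2}\frac{e^{-\lambda|x+Ln|}}{|x+Ln|}-\frac{2\pi}{\lambda L^2}\Big).
\end{equation}
Thermal averages are written $\langle\cdot\rangle$, or $\langle\cdot\rangle_0$ when $W=0$, and disorder averages $\av{\cdot}$. We put $\|X\|=\langle X^2\rangle^{1/2}$ and $(v,w)=\sum_iv_iw_i$. Positive constants $C,c$ may depend on $T$ and $W$, but not on sizes or on the sample.

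In the periodic cell, $J(x)=1/|x|+L^{-1}\rho(x/L)$ with a fixed smooth function $\rho$. Lattice differences of order $p$ therefore satisfy
\begin{equation}\label{diff}
|\nabla^pJ(x)|\le C_p(1+|x|)^{-1-p}.
\end{equation}
Let $\theta_t(k)=\sum_{n\in\mathbb Z}e^{-tn^2+ink}$, which is positive. Writing $1/r$ as a mixture of Gaussians gives $\hat J(0)=O(1)$ and, for $k\ne0$ in $[-\pi,\pi]^2$,
\begin{equation}\label{fourier}
\hat J(k)=-\frac{\rho(0)}L+\int_0^\infty\frac{\theta_t(k_1)\theta_t(k_2)-1}{\sqrt{\pi t}}\,dt\ \ge\ \frac{2\pi}{|k|}-C .
\end{equation}
The inequality follows from $\theta_t(k)\ge\sqrt{\pi/t}\,e^{-k^2/4t}$.

With $y=e^{-t}$, Jacobi's product formula gives
\[
\theta_t(k)\ge\theta_t(\pi)\Big(1+\frac{2y(1+\cos k)}{(1-y)^2}\Big),\qquad \theta_t(\pi)\ge1-2y .
\]
Insert this into $\hat J(k)-\hat J(\pi,\pi)$ and keep only $1\le t\le4$. Since
\[
\frac1{2\sqrt\pi}\int_{e^{-4}}^{e^{-1}}\Big(\frac{1-2y}{1-y}\Big)^2dy>\frac1{20},
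\]
the matrix $A=J-\hat J(\pi,\pi)I$ satisfies
\begin{equation}\label{stiff}
(v,Av)\ge\frac1{20}\sum_{\langle ij\rangle}(v_i+v_j)^2\qquad\text{if }\sum_iv_i=0,
\end{equation}
where the sum is over nearest neighbour bonds. At $W=0$, the energy of $S$ above the checkerboard is $\frac12(S,AS)$.

For $\lambda>0$ the kernel in Eq.~(\ref{ewald}) is a positive mixture of functions $e^{ipx_2-\omega|x_1|}$. The pure model is then reflection positive for reflections between columns or rows, combined with $S\to-S$. The limit $\lambda\downarrow0$ enforces half filling. We use two standard consequences \cite{FILS,Bi}. The first is Gaussian domination,
\begin{equation}\label{GD}
\langle e^{\beta(S,Av)}\rangle_0\le e^{\beta(v,Av)/2}\qquad\text{if }\sum_iv_i=0 .
\end{equation}
The second is the chessboard estimate for a tiling by $2\times2$ blocks. The probability that given blocks show given patterns is at most the product, over these blocks, of $P^{4/N}$. Here $P$ is the probability of the configuration obtained by repeating that block's pattern by reflections.

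For the dynamics we use heat-bath exchange. Each electron is lifted at rate one and put on one of the sites then empty, with the Boltzmann probabilities. The relaxation time $\tau$ is the inverse spectral gap, and the equilibrium autocorrelation function is
\begin{equation}
\Phi(t)=\frac1N\sum_i\av{\langle S_i(0)S_i(t)\rangle-\langle S_i\rangle^2}.
\end{equation}
The Dirichlet form $\mathcal E$ is the sum over electrons of the mean conditional variance under resampling that electron. Hence
\begin{equation}\label{dir}
\mathcal E\big((v,S)\big)\le\sum_iv_i^2\langle n_i\rangle .
\end{equation}

\section{Results}\label{RES}

\subsection{Order parameter}

Let $s_i=\pm1$ be the sublattice sign, $\sigma_i=s_iS_i$ and $m_s=N^{-1}\sum_i\sigma_i$. Put $m_L=\langle|m_s|\rangle_0$. We call $T$ an \emph{ordered temperature} if $\liminf_Lm_L>0$, and write $T_c(0)$ for the supremum of such temperatures. The usual argument \cite{FILS} shows that $T_c(0)>0$.

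\begin{lemma}\label{pure}
All sufficiently low temperatures are ordered.
\end{lemma}

\begin{proof}
Call a bond broken if $\sigma_i\ne\sigma_j$. Each of the 14 non-constant patterns of $\sigma$ on a block, when repeated, has at least $N/2$ broken bonds. By Eq.~(\ref{stiff}) it costs energy at least $N/80$, or else violates neutrality. So $n$ given blocks are all non-constant with probability at most $(14e^{-\beta/20})^n$.

A contour of $n$ broken bonds meets at least $n/8$ such blocks in one of the four tilings. At most $Cn^23^n$ contours of length $n$ surround a given site or wind round the torus. For large $\beta$, Peierls' sum shows that $\sigma_i\neq\sigma_j$ has probability at most $\frac14$ for all $i,j$. Then $m_L\ge2\langle m_s^2\rangle_0\ge\frac14$.
\end{proof}

In a random field the Edwards--Anderson parameter alone does not signal a glass, since a checkerboard is frozen too. We compare it with the local frozen charge order:
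\begin{equation}
q_{EA}=\frac1N\sum_i\av{\langle S_i\rangle^2},\qquad
q_{CO}=\frac1{2N}\sum_{\langle ij\rangle}\av{\langle\sigma_i\rangle\langle\sigma_j\rangle}.
\end{equation}
A frozen pattern with no checkerboard correlation has $q_{CO}=0$, while $q_{EA}$ may be as large as $\frac14$.

\begin{theorem}\label{noglass}
For all $L$, $T>0$ and $W\ge0$,
\[
0\le q_{EA}-q_{CO}\le\min\Big(\frac{5W}4,\ \frac{5W^2}{24T}\Big).
\]
\end{theorem}

\begin{proof}
Let $a_i=\langle S_i\rangle$, and let $D$ be the relative entropy of the Gibbs measure with respect to the pure one. Jensen's inequality and $\langle S_i\rangle_0=0$ give
\[
D=-\beta(\phi,a)-\ln\langle e^{-\beta(\phi,S)}\rangle_0\le-\beta(\phi,a).
\]
On the other hand, $D\ge\langle f\rangle-\ln\langle e^f\rangle_0$ for any $f$. Taking $f=\beta(S,Aa)$ and using Eq.~(\ref{GD}) gives $D\ge\frac\beta2(a,Aa)$. Therefore, by Eq.~(\ref{stiff}),
\[
4N(q_{EA}-q_{CO})=\sum_{\langle ij\rangle}\av{(a_i+a_j)^2}\le-40\av{(\phi,a)}.
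\]
Now $-\av{\phi_ia_i}\le W/8$, because $|a_i|\le\frac12$. Integration by parts in $\phi_i$ also gives
\[
-\av{\phi_ia_i}=\beta\av{\Big(\frac{W^2}8-\frac{\phi_i^2}2\Big)\Big(\frac14-a_i^2\Big)}\le\frac{\beta W^2}{48}. \qedhere
\]
\end{proof}

At $W=0.075$ and $T=0.1$, one of the points of Ref.~\cite{BM}, the bound is below $0.012$.

Glass order could be hidden by averaging over many valleys, but the proof covers this as well. Split configuration space into valleys with weights $w_\alpha$, and let $\Sigma=-\sum_\alpha w_\alpha\ln w_\alpha$. The weighted mean of their relative entropies is $D+\Sigma$. If $q_{EA}$ and $q_{CO}$ are computed inside the valleys, the bound therefore grows only by $10T\av{\Sigma}/N$. This vanishes for subexponentially many valleys.

\subsection{Susceptibility}

The susceptibility matrix is $\chi_{ij}=\langle S_iS_j\rangle-\langle S_i\rangle\langle S_j\rangle$. We denote its largest eigenvalue by $\chi_{\max}$. The antiferromagnetic and connected spin glass susceptibilities are
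\begin{equation}
\chi_{AFM}=\frac1N\av{(s,\chi s)},\qquad\chi_{SG}=\frac1N\sum_{ij}\av{\chi_{ij}^2}.
\end{equation}

\begin{theorem}\label{fluid}
There is an absolute constant $L_0$ such that, for $L\ge L_0$, $T\ge1$ and arbitrary site energies, $\tau\le1$ and $\chi_{\max}\le\frac12$. Consequently, for every $W$,
\[
\chi_{AFM}\le\frac12,\quad\chi_{SG}\le\frac18,\quad\Phi(t)\le\frac{e^{-t}}4,\quad
\av{\langle m_s^2\rangle}\le\frac1N\Big(\frac12+\frac{W^2}{4\pi^2T^2}\Big).
\]
The thermal variance of the overlap $N^{-1}\sum_iS_iS_i'$ of two replicas is at most $3/(8N)$.
\end{theorem}

The Coulomb interaction enters only through the next lemma.

\begin{lemma}\label{cnd}
Let $E_{ij}=e^{-\beta J_{ij}}$ for $i\ne j$ and $E_{ii}=0$. For $L\ge L_0$ and $\beta\le1$, we have $(v,Ev)\le0$ whenever $\sum_iv_i=0$.
\end{lemma}

\begin{proof}
For symmetric non-negative matrices with zero diagonal, this property is preserved by entrywise powers in $(0,1]$ \cite{Sch}. So take $\beta=1$. With $G=1-E$ entrywise, we must show that $\hat G(k)\ge0$ for $k\ne0$.

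\emph{Infinite lattice.} Here $G_\infty(0)=1$, and for $x\ne0$ expansion in powers of $1/|x|$ gives
\[
G_\infty(x)=1-e^{-1/|x|}=\int_0^\infty g(\sqrt t)\,e^{-t|x|^2}\frac{dt}t,\qquad
g(z)=\sum_{n\ge1}\frac{(-1)^{n+1}z^n}{n!\,\Gamma(n/2)} .
\]
Hence
\[
\hat G_\infty(k)=1+\int_0^\infty g(\sqrt t)\,\big(\theta_t(k_1)\theta_t(k_2)-1\big)\frac{dt}t .
\]
For $0<z\le\frac52$ the terms of $g$ decrease in modulus from $n=3$ on. Keeping six terms,
\[
g(z)/z\ge0.5641-0.5z+0.188z^2-0.0417z^3+0.00626z^4-0.0007z^5 .
\]
The derivative of this polynomial is at most $-0.5+0.376z-0.08z^2<0$, and its value at $\frac52$ exceeds $0.013$. So $g\ge0$ on $[0,\frac52]$.

Next put
\[
I(z)=\int_0^{z^2}g(\sqrt t)\frac{dt}t=\sum_{n\ge1}\frac{(-1)^{n+1}z^n}{n!\,\Gamma(n/2+1)} .
\]
The first seven terms give $I(\frac32)<0.903$ and $I(\frac52)<1.04$. We split the integral for $\hat G_\infty$ into three ranges.
\begin{itemize}
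\item For $t\le\frac94$ we use $\theta_t>0$.
\item For $\frac94\le t\le\frac{25}4$ we use $\theta_t(k_1)\theta_t(k_2)\ge(1-2e^{-9/4})^2>0.622$.
\item For $t\ge\frac{25}4$ we use $|\theta_t(k_1)\theta_t(k_2)-1|\le4.01e^{-t}$ and $|g(\sqrt t)|\le e^{\sqrt t}/0.88$. Since $\sqrt t\le\frac54+\frac t5$, this range contributes at most $0.022$ in modulus.
\end{itemize}
Altogether,
\begin{equation}\label{pos}
\hat G_\infty(k)\ge1-0.622\,I(\tfrac32)-0.378\,I(\tfrac52)-0.022>0.02 .
\end{equation}

\emph{Torus.} By Eq.~(\ref{diff}), $R=G-J$ satisfies $|R|\le C(1+|x|)^{-2}$ and $|\nabla R|\le C(1+|x|)^{-3}$. Choose a lattice vector $e$ with $|e|\le C/|k|$ and $|1-e^{ik\cdot e}|\ge1$. Then
\[
|\hat R(k)|\le\sum_x|R(x+e)-R(x)|\le C\ln(2+1/|k|).
\]
With Eq.~(\ref{fourier}), this gives $\hat G(k)>0$ for $0<|k|\le k_0$, where $k_0$ does not depend on $L$.

The lattice Laplacian of $G$ is bounded by $C(1+|x|)^{-3}$ and converges pointwise to that of $G_\infty$. By dominated convergence, $\hat G-\hat G_\infty\to0$ uniformly on $|k|\ge k_0$. Eq.~(\ref{pos}) finishes the proof.
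\end{proof}

\begin{proof}[Proof of Theorem \ref{fluid}]
The bound on $\tau$ now follows from Ref.~\cite{ALOV}; we include a short derivation. Label the electrons, and let $P_\alpha$ be the conditional expectation given all positions except that of electron $\alpha$. Minus the generator is $\mathcal L=\sum_\alpha(1-P_\alpha)$, acting on symmetric functions $f$. We have
\begin{equation}\label{boch}
\langle(\mathcal Lf)^2\rangle=\langle f\mathcal Lf\rangle+\sum_{\alpha\ne\gamma}\langle(1-P_\alpha)f\,(1-P_\gamma)f\rangle .
\end{equation}

Condition on all electrons except $\alpha$ and $\gamma$. Their positions $x,y$ then have a law proportional to $b_xb_yE_{xy}$, with $b>0$ on the available sites. Subtract from $f$ its conditional mean, and let $f_1(x)$ be its mean given $x$. The conditional term in Eq.~(\ref{boch}) equals
\[
\big\langle(f-f_1(x)-f_1(y))^2\big\rangle-\langle f_1(x)f_1(y)\rangle .
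\]
Choose the constant $\kappa$ so that $\sum_xb_x(f_1(x)+\kappa)=0$. Lemma \ref{cnd} gives $\langle f_1(x)f_1(y)\rangle+\kappa^2\le0$. So every cross term in Eq.~(\ref{boch}) is non-negative, and every nonzero eigenvalue of $\mathcal L$ is at least $1$. The dynamics is irreducible, so $\tau\le1$.

Eq.~(\ref{dir}) now gives $(v,\chi v)\le\sum_iv_i^2\langle n_i\rangle$. Reversing all $\phi_i$ exchanges electrons and holes and leaves $\chi$ unchanged, so the same bound holds with $1-n_i$. Averaging the two gives $\chi_{\max}\le\frac12$.

The bounds on $\chi_{AFM}$, $\chi_{SG}$ and $\Phi$ follow, because $\chi_{ii}\le\frac14$. The overlap has variance $N^{-2}(\mathrm{Tr}\,\chi^2+2(a,\chi a))\le3/(8N)$. Finally, $\langle m_s\rangle$ has zero disorder average and has gradient $-\beta\chi s/N$ in $\phi$. The Poincar\'e inequality for the uniform distribution gives $\av{\langle m_s\rangle^2}\le(W/\pi)^2\beta^2/(4N)$.
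\end{proof}

\subsection{Transition temperature}

We now show that the bounds on $\chi_{\max}$, $\tau$ and $\Phi$ fail at low temperature, however strong the disorder.

\begin{theorem}\label{griffiths}
Let $T$ be an ordered temperature and $W>0$. For all large $L$,
\[
\av{\chi_{\max}},\ \av{\tau}\ \ge\ c\,\frac{(\ln L)^{1/2}}{(\ln\ln L)^{9/2}} .
\]
Moreover, there is a $t_0$ independent of $L$ such that, for $t_0\le t\le L$,
\[
\Phi(t)\ge\exp\big(-Ct^{2/3}\ln^3t\big).
\]
\end{theorem}

The proof shows that a square with nearly zero site energies responds like the pure system, whatever surrounds it. Let $B$ be a square whose side $\ell$ is a large power of two, with $L\ge\ell^2$. Write
\[
\psi_i=\sum_jJ_{ij}S_j,\qquad Q(R)=\sum_{i\in R}S_i,\qquad X=\sum_{i\in B,\,j\notin B}J_{ij}S_iS_j .
\]
The first step is a screening estimate that holds in every sample. It uses a maximum principle, a device familiar from Coulomb ground states \cite{LRY}.

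\begin{lemma}\label{screen}
For any $T>0$ and any site energies with $|\phi_i|\le W/2$:
\begin{enumerate}
\item[(a)] $\|\psi_i\|\le C$;
\item[(b)] $\|Q(R)\|\le Cr\ln2r$ for rectangles $R$ with sides at most $r$;
\item[(c)] $\langle|X|\rangle\le C\ell\ln^4\ell$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Extend $S$ periodically to $\mathbb Z^2$. Let $u(x)$, $x\in\mathbb R^2$, be its potential at unit height above the plane. This is $\sum_jS_j(1+|x-j|^2)^{-1/2}$, regularized as in Eq.~(\ref{ewald}). It is periodic with zero mean. Because $r^{-3}$ is summable, $u$ has bounded second derivatives and $|u(i)-\psi_i|\le C$.

Convolution with the Poisson kernel $P(x)=(2\pi)^{-1}(1+|x|^2)^{-3/2}$ raises the height by one. Hence
\begin{equation}\label{poisson}
u-P*u=\sum_jS_jV(\cdot-j),\qquad V(x)=\frac1{\sqrt{1+|x|^2}}-\frac1{\sqrt{4+|x|^2}} .
\end{equation}
Here $0<V\le C(1+|x|)^{-3}$ and $\int V=2\pi$. There is a fixed radius $r_0$ such that the sum in Eq.~(\ref{poisson}) is below $-0.1$ at any point whose $r_0$-neighbourhood contains no electron.

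Let $b(x)=\eta(1+|x|^2)^{1/4}$. Then $|b(x)-b(y)|\le\eta|x-y|^{1/2}$, so we can fix $\eta>0$ with $P*b-b<0.1$. Given $x$, let $x^*$ maximize $u-b(\cdot-x)$. At $x^*$ we have $u-P*u>-0.1$, so some site $i$ within distance $r_0$ is occupied. The gradient of $u-b(\cdot-x)$ vanishes at $x^*$ and its second derivatives are bounded. Therefore $u(i)-b(i-x)\ge u(x)-C$.

In the same way, for any $y$ there is an empty site $j$ with $u(j)+b(j-y)\le u(y)+C$. So
\[
u(x)-u(y)\le C+\psi_i-\psi_j-b(i-x)-b(j-y).
\]
Moving an electron from $i$ to $j$ changes the energy by at most $W+C-(\psi_i-\psi_j)$. For fixed $i$ and $j$, the event that $i$ is occupied, $j$ is empty and $\psi_i-\psi_j\ge z$ thus has probability at most $Ce^{-\beta z}$. Summing over $i,j\in\mathbb Z^2$ gives
\[
\mathrm{Prob}\big(u(x)-u(y)\ge C+z\big)\le Ce^{-\beta z}\sum_{i,j}e^{-\beta b(i-x)-\beta b(j-y)}\le Ce^{-\beta z}.
\]
Hence $\|u(x)-u(y)\|\le C$. Averaging over $y$ gives $\|u(x)\|\le C$, which proves (a).

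(b) Integrate Eq.~(\ref{poisson}) over the union $\tilde R$ of the unit cells of $R$. The right side gives $2\pi Q(R)+O(r\ln2r)$. By the symmetry of $P$, the left side gives
\[
\int_{\tilde R}dx\int_{\tilde R^c}dy\,P(x-y)\,(u(x)-u(y)),
\]
whose norm is at most $Cr\ln2r$.

(c) Summation by parts in both coordinates expresses $\sum_{i\in R}w_iS_i$ through the charges of sub-rectangles. With (b) and the Cauchy--Schwarz inequality,
\begin{equation}\label{abel}
\Big\langle\Big|\sum_{i\in R}w_iS_i\Big|\Big\rangle\le Cr\ln2r\ \max_{p\in\{0,1\}^2}\max_i\ r^{|p|}\|\nabla^pw_i\| ,
\end{equation}
where the differences are taken inside $R$. If $w$ is not random, the same bound holds for the norm $\|\cdot\|$ of the sum.

Take $w_i=\sum_{j\notin B}J_{ij}S_j$, for $i\in B$ at distance $d$ from $B^c$. Cut the torus into dyadic square annuli around $i$. The annulus of radius $r$ meets each of $B$ and $B^c$ in a bounded number of rectangles. By Eqs.~(\ref{diff}) and (\ref{abel}), it contributes at most $Cr^{-|p|}\ln2r$ to $\|\nabla^pw_i\|$. For $p\ne0$, summing over $r\gtrsim d$ gives $Cd^{-|p|}\ln2d$. For $p=0$ we write $w_i=\psi_i-\sum_{j\in B}J_{ij}S_j$ and use (a), which gives $C\ln^2\ell$.

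Finally, partition $B$ into dyadic squares, at most $C\ell/r$ of each side $r$, each at distance at least $cr$ from $B^c$. By Eq.~(\ref{abel}), each square contributes at most $Cr\ln^3\ell$ to $\langle|X|\rangle$. There are $O(\ln\ell)$ sizes.
\end{proof}

We shall compare free energies using trial measures that are not exactly neutral. For a probability measure $\nu$ on all $2^N$ configurations, let $\F(\nu)=\nu(H)-T\,\mathrm{Ent}(\nu)$, where $\mathrm{Ent}$ is the Shannon entropy. Let $F$ be the free energy at half filling and $Q=\sum_iS_i$.

\begin{lemma}\label{trial}
If $|\phi_i|\le W/2$, then $F\le\F(\nu)+C\nu(|Q|)+C$ for every $\nu$.
\end{lemma}

\begin{proof}
Let $Z_Q$ be the partition function at charge $Q\ge1$, with $n=N/2+Q$ electrons. Removing the electron at $i$ lowers the energy by $\varepsilon_i=\phi_i+\psi_i$. Since $\hat J\ge-C$ and $\hat J(0)=O(1)$,
\[
\sum_in_i\varepsilon_i=\sum_in_i\phi_i+(S,JS)+\tfrac12\hat J(0)Q\ge-CN .
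\]
By Jensen's inequality,
\[
(N-n+1)Z_{Q-1}=\sum_Se^{-\beta H}\sum_in_ie^{\beta\varepsilon_i}\ge ne^{-C}Z_Q .
\]
As $n\ge N-n+1$, iteration gives $Z_Q\le e^{C|Q|}Z_0$. Negative $Q$ is treated in the same way. For $C'$ large, the Hamiltonian $H+C'|Q|$ therefore has partition function at most $3Z_0$. The Gibbs variational principle gives the claim.
\end{proof}

Let $M_B=\sum_{i\in B}\sigma_i$. The next lemma shows that a very small staggered field polarizes $B$.

\begin{lemma}\label{polar}
Suppose that $|\phi_i|\le W/2$ everywhere, and that $\phi_i=-hs_i+\xi_i$ in $B$, with $h>0$ and $|\xi_i|\le1/\ell$. Then
\[
\langle M_B\rangle\ge m_L\ell^2-Ch^{-1}\ell\ln^4\ell .
\]
\end{lemma}

\begin{proof}
Let $H_B$ be the interaction energy within $B$, without site energies. Let $\F_B$ be its free energy functional, and $f_B$ the minimum of $\F_B$, with no charge constraint.

\emph{A polarized trial state.} Let $\nu$ be the pure Gibbs measure reweighted by $1+\mathrm{sign}(m_s)$. Then $\nu(S_i)=m_Ls_i$, and even observables keep their pure expectations. For the pure Hamiltonian, $\F(\nu)\le F+T\ln2$. We claim that the marginal $\nu_B$ satisfies
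\begin{equation}\label{almost}
\F_B(\nu_B)\le f_B+C\ell\ln^4\ell .
\end{equation}

Place $p=\lfloor L/\ell\rfloor^2$ disjoint translates of $B$ on the torus, shifted by multiples of $\ell$. At most $2L\ell$ sites are left over. Put independent copies of the minimizer of $\F_B$ on the squares, and independent fair spins on the remaining sites. Every spin has zero mean, so different pieces do not interact on average, as in Ref.~\cite{Gr2}. The mean of $|Q|$ is at most $(p\ell^4+N)^{1/2}\le2L\ell$. Lemma \ref{trial} gives $F\le pf_B+CL\ell$ for the pure system.

In the other direction, $\nu(S_i\psi_i)$ is bounded and independent of $i$, and $\sum_{i\in B}S_i\psi_i=2H_B+X$. All $p$ squares have the same marginal. Subadditivity of entropy then gives
\[
\F(\nu)\ge p\big(\F_B(\nu_B)+\tfrac12\nu(X)\big)-CL\ell .
\]
Since $L\ell/p\le4\ell$, these bounds and Lemma \ref{screen}(c) prove Eq.~(\ref{almost}).

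\emph{Comparison.} Let $\mu$ be the Gibbs measure of the given sample and $\mu_{out}$ its marginal outside $B$. Let $\F_{out}$ be the free energy functional of the outside alone, evaluated at $\mu_{out}$. Put $\mu'=\mu_{out}\otimes\nu_B$. By subadditivity of entropy,
\begin{align*}
F=\F(\mu)&\ge\F_{out}+f_B-h\langle M_B\rangle+\langle X\rangle-\ell,\\
\F(\mu')&\le\F_{out}+\F_B(\nu_B)-hm_L\ell^2+\mu'(X)+\ell .
\end{align*}
Under $\mu$ the outside charge is $-Q(B)$, so Lemma \ref{screen}(b) gives $\mu'(|Q|)\le C\ell\ln\ell$. Also,
\[
\mu'(X)=m_L\sum_{j\notin B}\langle S_j\rangle\sum_{i\in B}s_iJ_{ij}.
\]
Each $2\times2$ block of $B$ contributes a mixed second difference of $J$ to the inner sum. Eq.~(\ref{diff}) therefore gives $|\mu'(X)|\le C\ell\ln\ell$. Now apply Lemma \ref{trial} to $\mu'$, and use Eq.~(\ref{almost}) and Lemma \ref{screen}(c).
\end{proof}

\begin{proof}[Proof of Theorem \ref{griffiths}]
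There is an $m>0$ with $m_L\ge m$ for large $L$. Take $h_0=C_1\ell^{-1}\ln^4\ell$ with $C_1$ large. Lemma \ref{polar} gives $\langle M_B\rangle\ge m\ell^2/2$ at $h=h_0$. By particle--hole symmetry it gives $\langle M_B\rangle\le-m\ell^2/2$ at $h=-h_0$.

The staggered susceptibility of the square is $\chi_B=\ell^{-2}(\langle M_B^2\rangle-\langle M_B\rangle^2)$, and $\partial_h\langle M_B\rangle=\beta\ell^2\chi_B$. Hence
\begin{equation}\label{jump}
\frac1{2h_0}\int_{-h_0}^{h_0}\chi_B\,dh\ge\frac{mT}{2h_0}=:\chi_*=\frac{c\,\ell}{\ln^4\ell}.
\end{equation}

Call $B$ \emph{quiet} if its site energies have the form $-hs_i+\xi_i$, with $|h|\le h_0$, $|\xi_i|\le1/\ell$, and $\xi=0$ at one fixed corner. For large $\ell$ this has probability
\[
p_\ell=2h_0\,(2/\ell)^{\ell^2-1}W^{-\ell^2}\ge e^{-C_2\ell^2\ln\ell}.
\]
Given that $B$ is quiet, and given $\xi$ and all energies outside $B$, the variable $h$ is uniform. By Eq.~(\ref{jump}), the conditional mean of $\chi_B$ is at least $\chi_*$.

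Clearly $\chi_{\max}\ge\chi_B$. Eq.~(\ref{dir}) gives $\mathcal E(M_B)\le\ell^2$, so $\tau\ge\chi_B$ as well. Let $\ell$ be the largest power of two with $C_2\ell^2\ln\ell\le\ln L$. There are at least $L^2/(4\ell^2)$ disjoint squares, and each is quiet independently with probability at least $1/L$. So one of them is quiet with probability at least $\frac12$. Conditioning on the first quiet square gives $\av{\chi_{\max}},\av{\tau}\ge\chi_*/2$, which is the first claim.

For the second claim, apply Jensen's inequality to the spectral measure of $M_B$:
\[
\langle M_B(0)M_B(t)\rangle-\langle M_B\rangle^2\ge\ell^2\chi_Be^{-t/\chi_B}.
\]
By reversibility the time-displaced covariance matrix is positive semidefinite. The left side is therefore at most $\ell^2$ times the trace of that matrix over $B$, so its disorder average is at most $\ell^4\Phi(t)$. The function $xe^{-t/x}$ is increasing and convex, which gives
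\[
\Phi(t)\ge\ell^{-2}p_\ell\,\chi_*e^{-t/\chi_*}.
\]
Choose $\ell$ within a factor two of $t^{1/3}\ln t$. The condition $L\ge\ell^2$ holds for $t_0\le t\le L$.
\end{proof}

Define the asymptotic relaxation rate and the transition temperature by
\begin{equation}
\gamma(T)=\liminf_{t\to\infty}\Big(-\frac1t\ln\limsup_{L\to\infty}\Phi(t)\Big),\qquad T_G(W)=\sup\{T:\gamma(T)=0\}.
\end{equation}
The rate vanishes at every ordered temperature and is at least $1$ for $T\ge1$. Lemma \ref{pure} and Theorems \ref{fluid} and \ref{griffiths} therefore give
\begin{equation}\label{main}
0<T_c(0)\le T_G(W)\le1\qquad\text{for every }W>0 .
\end{equation}
The same bounds hold for the temperature above which $\av{\chi_{\max}}$ stays bounded, which does not refer to any dynamics. Table \ref{T1} compares the two regimes.

\begin{table}[h]
\centering
\caption{The two regimes of the 2D Coulomb glass at any $W>0$.}\label{T1}
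\begin{tabular}{lll}
\toprule
 & $T\ge1$ & ordered $T$\\
\midrule
$\av{\chi_{\max}}$ & $\le1/2$ & $\ge(\ln L)^{1/2-o(1)}$\\
$\av{\tau}$ & $\le1$ & $\ge(\ln L)^{1/2-o(1)}$\\
$\Phi(t)$ & $\le e^{-t}/4$ & $\ge\exp(-t^{2/3+o(1)})$\\
\bottomrule
\end{tabular}
\end{table}

The simulations of Ref.~\cite{BM} use Metropolis exchange. In continuous time, each electron--hole pair then swaps at rate $N^{-1}\min(1,e^{-\beta\Delta E})$. This dynamics also has $\mathcal E(M_B)\le\ell^2$, so Theorem \ref{griffiths} holds for it unchanged. Its rates are at least $1/N$ times the heat-bath rates, so at $T\ge1$ we obtain for it only the weaker bound $\tau\le N$.

\section{Conclusions}\label{CON}

A finite temperature transition in the two-dimensional CG had been inferred from small lattices at $W\le0.15$. We have proved that there is a transition in the thermodynamic limit for all $W>0$. It separates a fluid with bounded susceptibilities and exponential relaxation from a Griffiths regime. In contrast to the finite-size estimates of $T_c(W)$, the temperature $T_G(W)$ never falls below $T_c(0)$. At low disorder, whatever freezes is locally a checkerboard up to an error of order $W^2/T$.

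Several questions remain open here. We have not shown that the free energy is singular, and we have not determined where $T_G$ lies between $T_c(0)$ and $1$. Theorem \ref{noglass} bounds glass order below $T=1$ but does not show that it vanishes exactly. Finally, short-range models suggest that $-\ln\Phi(t)$ grows only as a power of $\ln t$ \cite{DRS,CMM}, so the exponent $2/3$ is unlikely to be optimal.

\end{document}
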